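\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\numberwithin{equation}{section}
\newcommand{\cproof}{\noindent{\it Proof of Claim.}\ }
\newcommand{\cqed}{\hfill\rule{1.3mm}{3mm}\medskip}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\w}[1]{\mathbf{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Locally finite hereditary varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 08B30; Secondary: 08B20, 08B05, 16E60}
\keywords{Hereditary variety, projective algebra, Schreier variety,
nilpotent algebra, species, Tame Congruence Theory}

\begin{abstract}
A variety is \emph{hereditary} if all subalgebras of its free algebras
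are projective. We prove that every locally finite hereditary variety is
locally solvable, and we classify those that satisfy a nontrivial
idempotent Maltsev condition. Up to adjoining a constant and categorical
equivalence, they are the triangular systems of vector spaces over finite
fields that are linked by injection-preserving functors. With no
assumption on Maltsev conditions, we characterize the locally finite
varieties that are equivalent in this sense to a finitely sorted Schreier
variety.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Nielsen \cite{nielsen} and Schreier \cite{schreier} showed in the 1920s
that subgroups of free groups are free, first for finitely generated
subgroups and then in general. A variety with the corresponding property
is a \textbf{Schreier variety}. Kearnes, Moorhead and Szendrei \cite{KMS}
have recently determined the locally finite ones. Apart from a proviso
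about constants, they are the varieties whose members are polynomially
equivalent to $G$-sets or to vector spaces, and they can be recognized from
the finite subalgebras of their free algebras.

Freeness is not preserved by equivalences of categories. The modules over a
field and the modules over its ring of $2\times 2$ matrices form equivalent
varieties, and only the first is Schreier. The invariant form of the
question replaces ``free'' by ``projective''. Following the usage of ring
theory, we call a variety \textbf{hereditary} if every subalgebra of a free
algebra is projective, and \textbf{semihereditary} if this holds for
finitely generated subalgebras.

Two things change when the question is asked in this form. There are many
more examples, including all varieties of modules over finite hereditary
rings and continuum many nonabelian varieties. Also, finite algebras no
longer tell the whole story: the variety of Boolean algebras is
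semihereditary but not hereditary.

Let $\V$ be a locally finite variety. Write $\V^c$ for $\V$ if it has a
constant, and for $\V$ with one constant freely adjoined if it does not. We
prove three theorems. The first (Theorem~\ref{thmA}) says that \emph{if $\V$
is hereditary, then it is locally solvable}. The second
(Theorem~\ref{thmB}) says that \emph{$\V^c$ is categorically equivalent to
a finitely sorted Schreier variety exactly when $\V$ is balanced and the
countable subalgebras of its free algebras are projective}. Here
``balanced'' is a weak form of nilpotence, which requires twin idempotent
polynomial maps to have ranges of equal size. The third
(Theorem~\ref{thmC}) says that the following are equivalent whenever $\V$
satisfies a nontrivial idempotent Maltsev condition:
\begin{enumerate}
\item $\V$ is hereditary.
\item Every subalgebra of the $\V$-free algebra of rank $\omega_1$ is
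projective.
\item $\V$ is semihereditary and its finite members are nilpotent.
\item $\V^c$ is categorically equivalent to the variety of a monic species.
\item $\V^c$ is categorically equivalent to a finitely sorted Schreier
variety.
\end{enumerate}
Item~(4) is an explicit classification. An algebra in the variety of a
species is a list $M_1,\ldots,M_k$ of vector spaces over finite fields,
together with a linear map into each $M_j$ from a prescribed functor of the
preceding spaces. The functors need not be additive, and ``monic'' means
that they preserve injections between free algebras. This extends the
triangular description of finite hereditary rings to a setting that
includes all locally finite congruence modular varieties.

The hereditary varieties that are not balanced are not classified here. Our
theorems show that they are locally solvable and admit type $\mathbf{1}$,
and Section~\ref{closing} gives an example. That section also discusses
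earlier work on rings, groups and Boolean algebras.

\section{Constants, twins, and $\V[Z]$}\label{constants}

Varieties are one-sorted unless we say otherwise, and algebras may be empty.
We write $\F(X)$ for the free algebra on $X$ in the variety under
discussion, and we identify its elements with terms. Bold lower case letters
denote finite tuples. An algebra is \textbf{projective} if it is a retract
of a free algebra, or equivalently if homomorphisms out of it lift along
surjections. A variety is hereditary if and only if subalgebras of
projective algebras are projective, so heredity is preserved by categorical
equivalence.

Call $\V$ \textbf{$\kappa$-hereditary} if every subalgebra of $\F(\kappa)$
is projective. For a finite nonempty set $Z$, let $\V[Z]$ be obtained from
$\V$ by adding the elements of $Z$ as constant symbols, with no new
identities. Its free algebra on $X$ is the $\V$-free algebra on $Z\cup X$.
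Call $\V$ \textbf{stably semihereditary} if every $\V[Z]$ is semihereditary.

\begin{lm}\label{addconst}
For infinite $\kappa$, $\V$ is $\kappa$-hereditary if and only if $\V[Z]$
is. An $\omega$-hereditary variety is stably semihereditary, and a stably
semihereditary variety is semihereditary.
\end{lm}

\begin{proof}
All free algebras in this proof are formed in $\V$. Suppose that $\V$ is
$\kappa$-hereditary, $|X|=\kappa$, and $Z\subseteq S\leq\F(Z\cup X)$. Take
disjoint copies $X_0,X_1,\ldots$ of $X$, and let $\iota_n$ be the embedding
of $\F(Z\cup X)$ in $\F(Z\cup\bigcup_n X_n)$ that uses the $n$th copy. The
algebra $S^*$ generated by all the $\iota_n(S)$ is projective. Hence the map
\[
\pi\colon\F(Z\cup\{u_{s,n}\mid s\in S,\ n<\omega\})\to S^*,
\qquad z\mapsto z,\quad u_{s,n}\mapsto\iota_n(s),
\]
has a section $\sigma$. Choose $N$ so that $\sigma(Z)$ involves no
$u_{s,n}$ with $n\geq N$.

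We define three more homomorphisms, all fixing $Z$. Let $\nu$ send $X_n$ to
one chosen element of $Z$ for $n<N$, and send $X_n$ back to $X$ for
$n\geq N$. Let $\mu$ send $u_{s,n}$ to $\nu\iota_n(s)\in\F(Z)$ for $n<N$,
and to a new variable $u_s$ for $n\geq N$. Let
$\pi'\colon\F(Z\cup\{u_s\mid s\in S\})\to S$ send $u_s$ to $s$. Then
$\pi'\mu=\nu\pi$, so $\tau=\mu\sigma\iota_N|_S$ is a section of $\pi'$. It
maps $Z$ into $\F(Z)$, where $\pi'$ is the identity. Therefore $\tau$ fixes
$Z$, and $S$ is projective in $\V[Z]$.

In the other direction, a nonempty $S\leq\F(X)$ is a retract of
$\gen{S\cup Z}\leq\F(Z\cup X)$, by a map that sends $Z$ into $S$. So $S$ is
projective in $\V$ if $\gen{S\cup Z}$ is projective in $\V[Z]$. The
remaining assertions follow.
\end{proof}

Now let $\V$ be locally finite. If $\w p(\w x,\w y)$ is a tuple of terms of
the same length $n$ as $\w x$, we may iterate it in $\w x$. Some iterate is
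\textbf{idempotent in $\w x$}, meaning that it satisfies
$\w p(\w p(\w x,\w y),\w y)\approx\w p(\w x,\w y)$. The word ``idempotent'',
applied to a unary term, will also have this meaning. The maps
$\w p(-,\w b)$ of $A^n$, for the various tuples $\w b$ in an algebra $A$,
are called \textbf{twins}. We say that $\V$ is \textbf{balanced} if,
whenever $\w p$ is idempotent in $\w x$ and $A\in\V$ is finite, the size of
$\w p(A^n,\w b)$ does not depend on $\w b$. Clearly $\V$ is balanced if and
only if $\V[Z]$ is.

An algebra is \textbf{nilpotent} if it has congruences
$0=\alpha_0\leq\cdots\leq\alpha_r=1$ such that
\begin{equation}\label{central}
t(\w u,\w a)\equiv t(\w v,\w a)\pmod{\alpha_i}
\iff
t(\w u,\w b)\equiv t(\w v,\w b)\pmod{\alpha_i}
\end{equation}
for all terms $t$, all $\w a,\w b$, and all
$\w u\equiv\w v\pmod{\alpha_{i+1}}$. This is left nilpotence in the sense of
\cite{kearnes}, and it is ordinary nilpotence in the presence of a Maltsev
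term. The connection between nilpotence and twins is well known
\cite{kearnes,KK}. We prove the little that we need.

\begin{lm}\label{twin}
Let $\V$ be locally finite.
\begin{enumerate}
\item If the finite members of $\V$ are nilpotent, then $\V$ is balanced.
\item Let $\V$ be balanced and let $e$ be an idempotent unary term, applied
to tuples coordinatewise. Suppose that
$\w p(\w x,\w y)\approx e\w p(e\w x,\w y)$, and that
$\w p(\w x,\w c)\approx e\w x$ for some tuple $\w c$ of terms not involving
$\w x$. Then some iterate of $\w p(\w x,\w y)$ equals $e\w x$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Let $\w p$ be idempotent in $\w x$. Suppose that
$\w u,\w v\in\w p(A^n,\w a)$ and $\w p(\w u,\w b)=\w p(\w v,\w b)$. If
$\w u\equiv\w v\pmod{\alpha_{i+1}}$, then \eqref{central} shows that
$\w u=\w p(\w u,\w a)$ and $\w v=\w p(\w v,\w a)$ are congruent modulo
$\alpha_i$. By induction $\w u=\w v$. Thus
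$|\w p(A^n,\w a)|\leq|\w p(A^n,\w b)|$, and the situation is symmetric.

(2) Take an idempotent iterate. In any finite $A$ its range lies in $e(A)^n$
for every value of $\w y$, and equals $e(A)^n$ for some value. So it is the
identity on $e(A)^n$ for every value.
\end{proof}

In particular, if $m$ is a Maltsev term of a balanced variety, then an
iterate of $m(x,y,z)$ in $x$ equals $x$. Hence
$x\in\gen{m(x,y,z),y,z}$.

\begin{lm}\label{stable}
A locally finite, balanced, semihereditary variety with a Maltsev term $m$
is stably semihereditary.
\end{lm}

\begin{proof}
Let $\w z$ list $Z$, and let
$S=\gen{\w z,s_1,\ldots,s_n}\leq\F(\w z,\w x)$. Let $c_i\in\F(\w z)$ be
obtained from $s_i$ by replacing every variable in $\w x$ by $z_1$. With new
variables $o,u_1,\ldots,u_n$, define
$\pi\colon\F(\w z,\w u,o)\to\F(\w z,\w x,o)$ by fixing $\w z,o$ and sending
$u_i$ to $m(s_i,c_i,o)$. By the remark above, the image of $\pi$ contains
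$S$. Lift the inclusion of $S$ to $\sigma\colon S\to\F(\w z,\w u,o)$, and
write $\sigma(\w z)=\w q(\w z,\w u,o)$.

Replacing $\w x$ by $z_1$ in the equation $\pi\sigma(\w z)=\w z$ gives
$\w q(\w z,o,\ldots,o,o)\approx\w z$. By Lemma~\ref{twin}(2), the
endomorphism $\gamma$ that sends $\w z$ to $\w q$ and fixes $\w u,o$ is an
automorphism. Since $\pi\gamma=\pi$, the map $\gamma^{-1}\sigma$ also lifts
the inclusion of $S$, and it fixes $\w z$. Substituting $z_1$ for $o$ now
exhibits $S$ as a retract of $\F(\w z,\w u)$ by maps that fix $\w z$.
\end{proof}

\section{Subalgebras of $\F(\omega_1)$}\label{uncountable}

Uncountable algebras are used only in this section. The first lemma says
that, in a hereditary variety, homomorphisms can be glued along a common
part. It does not require local finiteness.

\begin{lm}\label{glue}
Let $\V$ be $\omega_1$-hereditary, let $\w t(\w x,\w y)$ be a tuple of
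terms, and let $\w y_0,\w y_1,\ldots$ be disjoint copies of $\w y$. Put
$T=\gen{\w t(\w x,\w y_0),\w t(\w x,\w y_1)}$. If
$h_1,\ldots,h_n\colon T\to G$ are homomorphisms in $\V$ that agree on
$\w t(\w x,\w y_0)$, then there is a homomorphism
\[
h\colon\gen{\w t(\w x,\w y_1),\ldots,\w t(\w x,\w y_n)}\to G
\quad\text{with}\quad
h(\w t(\w x,\w y_j))=h_j(\w t(\w x,\w y_1)).
\]
\end{lm}

\begin{proof}
Take copies $\w y_\alpha$ for all $\alpha<\omega_1$. Put
$\w t_\alpha=\w t(\w x,\w y_\alpha)$ and
$S=\gen{\w t_\alpha\mid\alpha<\omega_1}$. The map
$\pi\colon\F(\w u_\alpha\mid\alpha<\omega_1)\to S$ that sends $\w u_\alpha$
to $\w t_\alpha$ has a section $\sigma$. Each $\sigma(\w t_\alpha)$ involves
only those $\w u_\gamma$ with $\gamma$ in a finite set $J_\alpha$.

For some $k$, infinitely many $\alpha$ satisfy $|J_\alpha|\leq k$. Join two
of them if one belongs to the set $J$ of the other. Every finite nonempty
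subgraph has a vertex of degree at most $2k$, so is $(2k+1)$-colorable.
Hence there are distinct $\alpha_1,\ldots,\alpha_n$ with
$\alpha_i\notin J_{\alpha_j}$ for $i\neq j$.

Let $g$ send $\w u_{\alpha_j}$ to $h_j(\w t_1)$, and send every other
$\w u_\gamma$ to the common value $h_j(\w t_0)$. Let $\rho_j\colon S\to T$
substitute $\w y_1$ for $\w y_{\alpha_j}$ and $\w y_0$ for every other
$\w y_\gamma$. The maps $g$ and $h_j\rho_j\pi$ agree on $\w u_\gamma$ for
$\gamma\in J_{\alpha_j}$. Therefore
$g\sigma(\w t_{\alpha_j})=h_j\rho_j(\w t_{\alpha_j})=h_j(\w t_1)$. After
renaming variables, a restriction of $g\sigma$ is the required map.
\end{proof}

For the rest of the section, $\V$ is locally finite and
$\omega_1$-hereditary. Given a finite $A\in\V$, we may pass to $\V[A]$, in
which the polynomials of $A$ are terms. By Lemma~\ref{addconst} this variety
is still $\omega_1$-hereditary. Given also $a\neq a'$ in $A$, choose among
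the idempotent unary terms of $\V[A]$ that fix $a$ and $a'$ one, $e$, for
which $\gen{e(x)}$ is smallest. We call $e$ \textbf{minimal for $a,a'$}. It
has two properties.
\begin{enumerate}
\item[(M1)] If a unary term $g\approx ege$ fixes $a$ and $a'$, then some
iterate of $g$ equals $e$.
\item[(M2)] The size of $\gen{\w y,e(x_1),\ldots,e(x_n)}$ increases strictly
with $n$, for any fixed tuple $\w y$ of other variables.
\end{enumerate}
For (M1), let $f$ be an idempotent iterate of $g$. Then
$f(x)\in\gen{e(x)}$, so minimality gives $e\approx kf$ for some term $k$.
Hence $f\approx ef\approx kff\approx kf\approx e$. Property (M2) holds
because $e$ is not constant.

\begin{lm}\label{solvable}
Every finite algebra in $\V$ is solvable.
\end{lm}

\begin{proof}
A finite nonsolvable algebra $A$ has a $2$-snag \cite[Theorem~7.2]{HM}. That
is, it has elements $0\neq1$ and a polynomial $f$ with
$f(0,0)=f(0,1)=f(1,0)=0$ and $f(1,1)=1$. Work in $\V[A]$, choose $e$ minimal
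for $0,1$, and put $t(x,y)=ef(ex,ey)$. Let
\[
Q=\gen{t(x_0,y_0),\ t(x_0,y_1),\ t(x_1,y_0),\ t(x_1,y_1)}.
\]

\begin{clm}\label{square}
There is a homomorphism $q\colon Q\to\gen{e(x)}$ that sends the first three
generators to constants and the fourth to a generator $w(x)$ of
$\gen{e(x)}$.
\end{clm}

\cproof
Put $t_{i\beta}=t(x_i,y_\beta)$ for $i<\omega$ and $\beta<\omega_1$. The map
$\pi\colon u_{i\beta}\mapsto t_{i\beta}$, from a free algebra onto the
algebra generated by the $t_{i\beta}$, has a section $\sigma$. Only
countably many variables occur in the terms $\sigma(t_{i0})$, $i<\omega$.
Choose $\beta\neq0$ that is not the second index of any of them. Then choose
$i\neq0$ so that $u_{i\beta}$ does not occur in $\sigma(t_{0\beta})$. Let
$g$ send $u_{i\beta}$ to $e(x)$, and send all other variables to the
constant naming $0$. The map $g\sigma$ takes $t_{00},t_{0\beta},t_{i0}$ to
constants, and it takes $t_{i\beta}$ to a term $w\approx ewe$.

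Let $a\in\{0,1\}$. Evaluate in $A$ with $x_i=a$, $y_\beta=1$, and all other
$x$'s and $y$'s equal to $0$. Then $t_{i\beta}$ has value $a$, and every
other $t_{j\gamma}$ has value $0$. Since
$\pi\sigma(t_{i\beta})=t_{i\beta}$, we get $w(a)=a$. By (M1), $w(x)$
generates $\gen{e(x)}$. Restricting $g\sigma$ and renaming variables gives
$q$.
\cqed

Let $G=\gen{e(z_{ij})\mid 1\leq i,j\leq3}$, and let $q_{ij}\colon Q\to G$ be
$q$ followed by $x\mapsto z_{ij}$. For fixed $j$, apply Lemma~\ref{glue} to
$q_{1j},q_{2j},q_{3j}$ and the tuple $(t(x,y_0),t(x,y_1))$, with $x$ as the
variable that is copied. We obtain
\[
h_j\colon\gen{t(x_i,y_0),t(x_i,y_1)\mid 1\leq i\leq3}\to G.
\]
This map sends $t(x_i,y_1)$ to $w(z_{ij})$, and sends $t(x_i,y_0)$ to a
constant that does not depend on $j$. So we may apply Lemma~\ref{glue}
again, to $h_1,h_2,h_3$ and the tuple $(t(x_1,y),t(x_2,y),t(x_3,y))$. The
result is a homomorphism from $\gen{t(x_i,y_j)\mid1\leq i,j\leq3}$ onto $G$.
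Its domain is contained in the algebra generated by the six elements
$e(x_i),e(y_j)$, while $G$ is generated by nine such elements. This
contradicts (M2).
\end{proof}

\begin{lm}\label{nilpotent}
If $\V$ has a Maltsev term $m$, then every finite algebra in $\V$ is
nilpotent.
\end{lm}

\begin{proof}
Otherwise \eqref{central} fails at some step of a maximal chain of
congruences of a finite algebra. Passing to a quotient, we get a finite $A$,
a minimal nonzero congruence $\beta$, a term $t$, and tuples
$\w u\equiv\w v\pmod\beta$ and $\w b,\w b'$ such that
\[
t(\w u,\w b)=t(\w v,\w b),\qquad t(\w u,\w b')\neq t(\w v,\w b').
\]
Fix $(a,a')\in\beta$ with $a\neq a'$. In a Maltsev algebra, the congruence
generated by a pair consists of its images under unary polynomials. So each
$(u_i,v_i)$ is such an image of $(a,a')$, and $(a,a')$ is such an image of
$(t(\w u,\w b'),t(\w v,\w b'))$. Composing, we find a polynomial
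$t_1(x,\w y)$ such that $t_1(-,\w b)$ identifies $a$ with $a'$, while
$t_1(-,\w b')$ fixes both.

Work in $\V[A]$ and choose $e$ minimal for $a,a'$. Let $p(x,\w y)$ be an
idempotent iterate of $et_1(ex,\w y)$. By (M1), $p(x,\w b')\approx e(x)$.
The idempotent term $f(x)=p(x,\w b)$ identifies $a$ with $a'$, so
$g(x)=em(ex,fx,fa)$ fixes both. By (M1) an iterate of $g$ equals $e$. But
$g(fx)\approx fa$, so $f$ is constant. It follows that the term
$s(x,x',\w y)=em(p(x,\w y),p(x',\w y),ex')$ satisfies
\[
s(x,x,\w y)\approx ex,\qquad
s(x,x',\w b)\approx ex',\qquad
s(x,x',\w b')\approx ex.
\]

We apply Lemma~\ref{glue} twice, each time with $n=3$. First use the tuple
$(\w y,s(x,x',\w y))$, and let $h_j$ be given by the substitution
$(x,x',\w y_0,\w y_1)\mapsto(x_j,x',\w b,\w y_j)$. These maps agree on
$(\w y_0,s(x,x',\w y_0))$. They glue to a homomorphism that fixes each
$\w y_j$ and sends $s(x,x',\w y_j)$ to $s(x_j,x',\w y_j)$.

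Next use the tuple consisting of $\w y$ and the three terms
$s(x_i,x',\w y)$. Let $h_j$ fix $x_1,x_2,x_3$ and substitute
$(x',\w y_0,\w y_1)\mapsto(x_j,\w b',\w y_j)$. These maps agree on the copy
of the tuple at $\w y_0$. They glue to a homomorphism that fixes each
$\w y_j$ and sends $s(x_i,x',\w y_j)$ to $s(x_i,x_j,\w y_j)$.

The composite sends $s(x,x',\w y_j)$ to $ex_j$. It therefore maps a
subalgebra of $\gen{\w y_1,\w y_2,\w y_3,ex,ex'}$ onto
$\gen{\w y_1,\w y_2,\w y_3,ex_1,ex_2,ex_3}$, contrary to (M2).
\end{proof}

\section{Projective algebras in balanced varieties}\label{balanced}

Until Lemma~\ref{converse}, $\V$ is a locally finite, balanced, stably
semihereditary variety with a constant. Put $I=\F(\emptyset)$ and write $+$
for the coproduct. Every projective algebra has a homomorphism to $I$. It
follows that a subcoproduct of a coproduct of projective algebras is a
retract, and we regard it as a subalgebra. For subalgebras $Q_i$ of $T$, the
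equation $T=Q_1+\cdots+Q_n$ means that the canonical map is an isomorphism.
If $Q$ and $R$ are finite and projective, then so is $Q+R$, and
\begin{equation}\label{size}
Q\neq I\quad\Longrightarrow\quad|Q+R|>|R|.
\end{equation}
Indeed, if $Q+R=R$, then $Q$ has exactly one homomorphism to each algebra. A
homomorphism is \textbf{over $R$} if it fixes $R$ pointwise.

\begin{lm}\label{straight}
Let $Q,R$ be finite and projective, and let $\rho$ be an idempotent
endomorphism of $Q+R$ over $R$, with image $T$. Then $Q$ has a retract $Q'$
such that $\rho$ maps $Q'+R$ isomorphically onto $T$.
\end{lm}

\begin{proof}
For finite $A$ and $b\colon R\to A$, let $n(b)$ be the number of extensions
of $b$ to $T$. Represent $Q$ and $R$ as images of idempotent endomorphisms
$\eta$ of $\F(\w x)$ and $\eta'$ of $\F(\w y)$. The tuple
$\w p(\w x,\w y)=\rho\eta(\w x)$ is idempotent in $\w x$, and $n(b)$ is the
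size of the range of $\w p(-,b\eta'(\w y))$. Since $\V$ is balanced, $n(b)$
does not depend on $b$.

Fix $\delta\colon R\to I$. Each endomorphism $\gamma$ of $Q+R$ over $R$
induces the endomorphism $\gamma_0=(\id+\delta)\gamma|_Q$ of $Q$, and this
construction respects composition. Let $Q'$ be the image of the idempotent
$\rho_0$. Computing $n(b)$ for the map $b$ that factors through $\delta$, we
find
\begin{equation}\label{count}
|\Hom(T,A)|=|\Hom(Q',A)|\cdot|\Hom(R,A)|.
\end{equation}
If $\rho_0=\id$, then \eqref{count} says that every homomorphism
$Q+R\to A$ factors through $\rho$, so $\rho=\id$. By taking an idempotent
power, we see that any $\gamma$ with $\gamma_0=\id$ is an automorphism.

Apply this last statement to the endomorphism $(\rho_0+\id)\rho$ of $Q'+R$.
It shows that $j=\rho|_{Q'+R}\colon Q'+R\to T$ has a left inverse $r$.
Restriction along $j$ therefore maps $\Hom(T,A)$ onto $\Hom(Q'+R,A)$, and by
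\eqref{count} it does so bijectively. Taking $A=T$ gives $jr=\id$.
\end{proof}

\begin{lm}\label{split}
Let $Q,Q_1,R$ be finite and projective, and let $f\colon Q+R\to Q_1+R$ be a
homomorphism over $R$, with image $T$. Then $Q$ has a retract $Q'$ such that
$f$ maps $Q'+R$ isomorphically onto $T$.
\end{lm}

\begin{proof}
It is enough to find a section $\sigma\colon T\to Q+R$ of $f$ over $R$,
since Lemma~\ref{straight} then applies to $\sigma f$. If $R=\F(Z)$, such a
section exists because $\V[Z]$ is semihereditary. In general, choose
$i\colon R\to\F(Z)$ and $r\colon\F(Z)\to R$ with $ri=\id$. Let
$f^*\colon Q+\F(Z)\to Q_1+\F(Z)$ be the map over $\F(Z)$ that equals
$(\id+i)f$ on $Q$, and let $\sigma^*$ be a section of $f^*$ over $\F(Z)$,
defined on its image. We have $(\id+i)f=f^*(\id+i)$ and
$(\id+r)f^*=f(\id+r)$. So $\sigma=(\id+r)\sigma^*(\id+i)|_T$ is as required.
\end{proof}

\begin{lm}\label{KS}
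If a finite projective algebra $T$ is generated by subalgebras
$Q_1,\ldots,Q_n$, then $T=Q_1'+\cdots+Q_n'$ for some subalgebras
$Q_i'\leq Q_i$.
\end{lm}

\begin{proof}
Shrink the $Q_i$ until none can be replaced by a proper subalgebra. They are
projective. Let $G$ be their coproduct, and let $\sigma$ be a section of the
canonical surjection $f\colon G\to T$. We modify $\sigma$ until $\sigma f$
is the identity.

Suppose that $\sigma f$ fixes $Q_1,\ldots,Q_{j-1}$ pointwise. Let $R$ be the
coproduct of the summands other than $Q_j$, and let $\gamma$ be the
endomorphism of $G$ over $R$ that equals $\sigma f$ on $Q_j$. Then
$f\gamma=f$. Lemma~\ref{straight}, applied to an idempotent power $\rho$ of
$\gamma$, gives $Q'\leq Q_j$ such that $\rho$ maps $Q'+R$ isomorphically
onto $\rho(G)$. Since $f\rho=f$, we have $f(Q'+R)=T$. By minimality
$Q'=Q_j$, so $\rho$ and $\gamma$ are automorphisms. Now $\gamma^{-1}\sigma$
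is a section of $f$, and $\gamma^{-1}\sigma f$ fixes $Q_1,\ldots,Q_j$
pointwise.
\end{proof}

Call a finite projective algebra $P\neq I$ \textbf{local} if it is not
generated by its proper subalgebras. A local algebra is cyclic, so it is
isomorphic to $\gen{e(x)}$ for an idempotent unary term $e$. Hence there are
finitely many local algebras up to isomorphism. By Lemma~\ref{KS} and
induction on size, every finite projective algebra is a coproduct of local
subalgebras.

The next lemma, and the comparison of sizes that follows it, extend the
counting argument in \cite[Claim~4.2]{KMS}.

\begin{lm}\label{depend}
Let $Q,R$ be finite and projective. If $P$ is a local subalgebra of $Q+R$
that is not contained in $R$, then the canonical map $P+R\to Q+R$ is
injective.
\end{lm}

\begin{proof}
By Lemma~\ref{split}, $\gen{P\cup R}=P'+R$ for some $P'\leq P$. Here
$P'\neq I$, and we have $P'\leq P\leq P'+R$. Apply Lemma~\ref{split} again,
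this time over $P'$, to the canonical map $P+P'\to R+P'$. Its image is $P$,
so $P=P''+P'$ for some $P''\leq P$. By \eqref{size}, $P''\neq P$. As $P$ is
local, $P'=P$.
\end{proof}

For local $P$ and $P'$, write $P\rightsquigarrow P'$ if, for some finite
projective $R$, the algebra $P+R$ has a subalgebra isomorphic to $P'$ that
is not contained in $R$. If $R$ witnesses this, then so does $R+R'$ for any
finite projective $R'$. Hence the steps of a cycle
$P\rightsquigarrow P'\rightsquigarrow\cdots\rightsquigarrow P$ have a common
witness $R$. Lemma~\ref{depend} gives an embedding $P'+R\to P+R$ over $R$,
and a similar embedding for each other step. By finiteness these are
isomorphisms. Pushing out along a map $R\to I$ shows that all algebras in
the cycle are isomorphic.

We can therefore list the local algebras, up to isomorphism, as
$P_1,\ldots,P_k$ in such a way that
\begin{equation}\label{order}
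P_i\rightsquigarrow P_j\quad\Longrightarrow\quad i\leq j.
\end{equation}
Say that a copy of $P_j$ has \textbf{level $j$}. For a given finite
coproduct $G$ of local algebras, let $G_{\leq j}$ be the coproduct of the
summands of level at most $j$. From \eqref{order} we get two facts.
\begin{enumerate}
\item[(L1)] A proper local subalgebra of $P_i$ has level greater than $i$.
\item[(L2)] Every local subalgebra of $G$ of level at most $j$ lies in
$G_{\leq j}$.
\end{enumerate}
For (L1), take $R=I$. For (L2), let $Q$ be a summand of level greater than
$j$. The subalgebra lies in the coproduct of the other summands, so it is
fixed by an endomorphism of $G$ that sends $Q$ into $I$ and fixes those
summands. The composite of these endomorphisms, over all such $Q$, has image
$G_{\leq j}$.

\begin{lm}\label{coproduct}
Every subalgebra $S$ of a projective algebra is a coproduct of copies of
$P_1,\ldots,P_k$.
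\end{lm}

\begin{proof}
Put $B_0=I$. Given $B_{j-1}$, use Zorn's Lemma to choose a maximal family of
local subalgebras of $S$ of level $j$ whose coproduct with $B_{j-1}$ maps
injectively to $S$. Call the image $B_j$. The algebra $S$ is generated by
its local subalgebras. So it suffices to prove that $B_j$ contains every
local $P\leq S$ of level $j$.

By maximality, $B_j$ has a finite subcoproduct $B$ such that $B+P\to S$ is
not injective. Apply Lemma~\ref{KS} to $T=\gen{B\cup P}$, which is generated
by $P$ and the local summands of $B$. At least one of these generating
subalgebras is replaced by a proper subalgebra. Let $i\leq j$ be the least
level at which this happens. Decompose each proper subalgebra that was used
into local summands. By (L1), all these new summands have level greater than
$i$. Thus $T_{\leq i}$ is isomorphic to $(B+P)_{\leq i}$ with at least one
summand of level $i$ omitted.

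By (L2), $B_{\leq i}\subseteq T_{\leq i}$. If $i<j$, this contradicts
\eqref{size}. Hence $i=j$. Now $B\subseteq T_{\leq j}$ and
$|T_{\leq j}|\leq|B|$, so $B=T_{\leq j}$. Using (L2) once more, we get
$P\subseteq B$.
\end{proof}

Write $P_j=\gen{e_j(x)}$ with $e_j$ idempotent, so that $\Hom(P_j,A)$ may be
identified with $e_j(A)$. Let $A^\sharp$ be the $k$-sorted algebra with
sorts $e_1(A),\ldots,e_k(A)$, whose operations are the terms that have
arguments and values in these sorts. The $P_j$ are finite and projective,
and $\F(x)$ is a coproduct of copies of them. By the Morita theory of
varieties \cite{ARV,mckenzie}, $A\mapsto A^\sharp$ is an equivalence from
$\V$ to a $k$-sorted variety $\V^\sharp$, whose free algebras correspond to
the coproducts of the $P_j$. Lemma~\ref{coproduct} says exactly that
\emph{$\V^\sharp$ is a Schreier variety}.

We now drop the standing assumptions and prove a converse.

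\begin{lm}\label{converse}
Let $\V$ be locally finite. If $\V^c$ is categorically equivalent to a
finitely sorted Schreier variety, then $\V$ is hereditary and balanced.
\end{lm}

\begin{proof}
The equivalence provides projective algebras $Q_1,\ldots,Q_k\in\V^c$ such
that every subalgebra of a $\V^c$-free algebra is a coproduct of copies of
them. So $\V^c$ is hereditary, and so is $\V$ by Lemma~\ref{addconst}.

Let $\w p(\w x,\w y)$ be idempotent in $\w x$, let $A\in\V^c$ be finite, and
let $n_{\w b}$ be the size of the range of $\w p(-,\w b)$. The algebra
$T_N=\gen{\w y,\w p(\w x_1,\w y),\ldots,\w p(\w x_N,\w y)}$ is the image of
the idempotent endomorphism $\w x_i\mapsto\w p(\w x_i,\w y)$ of a free
algebra. Therefore
\[
|\Hom(T_N,A)|=\sum_{\w b}n_{\w b}^N.
\]
The left side is a product of powers of the numbers $|\Hom(Q_i,A)|$. So, as
$N$ varies, the prime divisors of these sums lie in a finite set $\Pi$.

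This forces all $n_{\w b}$ to be equal, by an elementary case of a theorem
of P\'olya \cite{polya}. To see it, divide the $n_{\w b}$ by their greatest
common divisor to get numbers $a_{\w b}$, and let $L$ be the number of
tuples $\w b$. Take $N\geq L$ divisible by $q^{L-1}(q-1)$ for every
$q\in\Pi$. Modulo $q^L$, the sum $\sum a_{\w b}^N$ is the number of
$a_{\w b}$ prime to $q$. This number lies between $1$ and $L<q^L$, so $q^L$
does not divide the sum. Hence $\sum a_{\w b}^N\leq\prod_{q\in\Pi}q^L$ for
infinitely many $N$, and every $a_{\w b}$ equals $1$.
\end{proof}

\section{Nonlinear species}\label{species}

Let $\W$ be a locally finite variety with sorts $1,\ldots,j-1$, each having
a constant. Let $K$ be a finite field, and let $\Phi$ be a functor from the
category of finitely generated $\W$-free algebras to the category of finite
dimensional $K$-vector spaces. Define a variety $\W[K,\Phi]$ by adding a
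sort $j$ that is a $K$-vector space. Add also, for each finite sorted tuple
$\w x$ of variables of $\W$ and each $w\in\Phi(\F_\W(\w x))$, an operation
$\widehat w(\w x)$ with values in sort $j$. The new identities say that
$\widehat w$ depends linearly on $w$, and that
\[
\widehat{\Phi(f)w}\,(\w y)\approx\widehat w(f(\w x))
\quad\text{for every }f\colon\F_\W(\w x)\to\F_\W(\w y).
\]

Extend $\Phi$ to all $\W$-free algebras by direct limits. Let $X$ be a set
of variables of the old sorts and $Y$ a set of variables of sort $j$. It is
immediate from the identities that the free algebra on $X\cup Y$ is
\begin{equation}\label{freespecies}
\bigl(\F_\W(X),\ \Phi(\F_\W(X))\oplus K^{(Y)}\bigr).
\end{equation}
In particular, $\W[K,\Phi]$ is locally finite.

A \textbf{species} is a sequence $(K_1,\Phi_1),\ldots,(K_k,\Phi_k)$ that
defines varieties $\W_j=\W_{j-1}[K_j,\Phi_j]$, starting from the variety
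$\W_0$ with no sorts. Thus $\Phi_1$ is a single vector space, consisting of
constants. We call $\W_k$ the \textbf{variety of the species}. The species
is \textbf{monic} if each $\Phi_j$ takes injective homomorphisms to
injective linear maps.

Forming the product of the sorts turns $\W_k$ into a categorically
equivalent one-sorted variety. This variety is locally finite, and it has a
constant and the Maltsev term $x-y+z$.

\begin{lm}\label{speciesSchreier}
The variety of a monic species is a Schreier variety.
\end{lm}

\begin{proof}
Use induction on the number of sorts. Let $(B,M)$ be a subalgebra of
\eqref{freespecies}. Then $B$ is $\W$-free, say on $X'$. The inclusion of
$B$ in $\F_\W(X)$ is a direct limit of embeddings between finitely generated
free algebras, so $\Phi(B)\to\Phi(\F_\W(X))$ is injective. Its image
consists of values of the operations $\widehat w$ on tuples from $B$, so it
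lies in $M$. Let $Y'$ be a basis for a complement of this image in $M$. By
\eqref{freespecies}, $(B,M)$ is free on $X'\cup Y'$.
\end{proof}

\begin{lm}\label{isspecies}
Let $\V$ be a locally finite, balanced, stably semihereditary variety with a
constant $0$ and a Maltsev term $m$. Then $\V^\sharp$ is term equivalent to
the variety of a monic species.
\end{lm}

\begin{proof}
We keep the notation of Section~\ref{balanced}.

\begin{clm}\label{rigid}
A homomorphism from $P_j$ to a projective algebra is injective or has image
$I$.
\end{clm}

\cproof
Put $e=e_j$. The image is projective, so it is isomorphic to a retract
$\gen{f(x)}$ of $P_j$, where $f\approx efe$ is idempotent. Suppose that $f$
is neither constant nor equal to $e$, and put $g(x)=em(ex,fx,0)$.
Lemma~\ref{twin}(2), applied to $em(ex,y,z)$, shows that
$e(x)\in\gen{f(x),g(x)}$. Neither $f$ nor $g$ is injective on $e(\F(x))$:
the first is an idempotent map other than the identity, and the second is
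constant on the range of $f$. So neither $f(x)$ nor $g(x)$ generates $P_j$.
This is impossible, since $P_j$ is local.
\cqed

A term of $\V^\sharp$ of sort $j$ is a homomorphism from $P_j$ to a finite
coproduct of local algebras, with one summand for each variable. Suppose
that the term depends on a variable $x$ of sort $i$, and write the coproduct
as $P_i+R$. By Claim~\ref{rigid}, the image is a copy of $P_j$ that is not
contained in $R$. So $i\leq j$ by \eqref{order}. If $i=j$, then
Lemma~\ref{depend} shows that substituting the term for $x$ is an injective
endomorphism of $P_j+R$, hence an automorphism. We have proved the
following.

\begin{quote}\it
A term of sort $j$ depends only on variables of sorts at most $j$. If it
depends on a variable of sort $j$, then it is a permutation of sort $j$ in
that variable, for all values of the other variables.
\end{quote}

Put $m_j=e_jm$ and $0_j=e_j(0)$. Let $t(x,\w y)$ be a term of sort $j$,
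where $x$ has sort $j$ and $\w y$ has arbitrary sorts. The term
$m_j(t(x,\w y),t(x,\w y'),z)$ takes the value $z$ whenever $\w y=\w y'$, so
it cannot depend on $x$. Replacing $x$ by $x'$ and then putting
$z=t(x,\w y')$, we obtain
\begin{equation}\label{affine}
t(x,\w y)\approx m_j\bigl(t(x',\w y),\,t(x',\w y'),\,t(x,\w y')\bigr).
\end{equation}
Applied to one variable at a time, \eqref{affine} shows that the algebra
induced on sort $j$ satisfies the term condition. An abelian algebra with a
Maltsev operation is affine \cite{herrmann,FM}. Hence
$x+x'=m_j(x,0_j,x')$ is an abelian group operation, and
$m_j(x,y,z)=x-y+z$.

Set $x'$ and $\w y'$ equal to the zeros of their sorts in \eqref{affine}.
This gives
\[
t(x,\w y)\approx\lambda(x)+t(0_j,\w y),
\]
where $\lambda$ is a unary term from sort $j$ to itself with
$\lambda(0_j)=0_j$. Let $K_j$ be the set of all such unary terms. The
displayed formula, applied to $\lambda(x+x')$, shows that each
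$\lambda\in K_j$ is additive. So $K_j$ is a finite ring under addition and
composition. Its nonzero elements are permutations, so it is a field by
Wedderburn's Theorem.

It follows that every term of sort $j$ has a unique expression
\[
\lambda_1x_1+\cdots+\lambda_nx_n+w(\w y),
\]
where $\lambda_i\in K_j$, the $x_i$ have sort $j$, and $\w y$ has sorts less
than $j$. Suppose inductively that the terms of sorts less than $j$ are
those of $\W_{j-1}$. Let $\Phi_j(\F_{\W_{j-1}}(\w y))$ be the $K_j$-space of
terms $w(\w y)$ of sort $j$. Substitution makes $\Phi_j$ a functor. By
\eqref{freespecies}, the terms of sorts at most $j$, and their compositions,
are those of $\W_j=\W_{j-1}[K_j,\Phi_j]$. Thus $\V^\sharp$ is term
equivalent to $\W_k$.

To see that the species is monic, let $f$ be an embedding between finitely
generated $\W_{j-1}$-free algebras. Let $\tilde f$ be the corresponding map
between the $\V^\sharp$-free algebras on the same generators. Its image is
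projective, so $\tilde f$ has a section $\sigma$ defined on that image. We
have $\tilde f\sigma\tilde f=\tilde f$, and $\tilde f$ is injective on the
sorts less than $j$, which contain the generators. Therefore
$\sigma\tilde f=\id$. In particular the component of $\tilde f$ in sort $j$,
which is $\Phi_j(f)$, is injective.
\end{proof}

\section{The Main Theorems}\label{main}

\begin{thm}\label{thmA}
Let $\V$ be a locally finite variety. If every subalgebra of
$\F_\V(\omega_1)$ is projective, then $\V$ is locally solvable. In
particular, a locally finite hereditary variety omits types $\mathbf{3}$,
$\mathbf{4}$ and $\mathbf{5}$.
\end{thm}

\begin{proof}
This is Lemma~\ref{solvable}.
\end{proof}

\begin{thm}\label{thmB}
The following are equivalent for a locally finite variety $\V$.
\begin{enumerate}
\item $\V^c$ is categorically equivalent to a finitely sorted Schreier
variety.
\item $\V$ is balanced and hereditary.
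\item $\V$ is balanced and every subalgebra of $\F_\V(\omega)$ is
projective.
\item $\V$ is balanced and stably semihereditary.
\end{enumerate}
\end{thm}

\begin{proof}
[(1)$\Rightarrow$(2)] This is Lemma~\ref{converse}.

[(2)$\Rightarrow$(3)$\Rightarrow$(4)] The first implication is trivial, and
the second follows from Lemma~\ref{addconst}.

[(4)$\Rightarrow$(1)] The variety $\V^c$ satisfies the standing assumptions
of Section~\ref{balanced}. It is equivalent to $(\V^c)^\sharp$, which is
Schreier by Lemma~\ref{coproduct}.
\end{proof}

\begin{thm}\label{thmC}
Let $\V$ be a locally finite variety that satisfies a nontrivial idempotent
Maltsev condition. The following are equivalent.
\begin{enumerate}
\item $\V$ is hereditary.
\item Every subalgebra of $\F_\V(\omega_1)$ is projective.
\item $\V$ is semihereditary and its finite members are nilpotent.
\item $\V^c$ is categorically equivalent to the variety of a monic species.
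\item $\V^c$ is categorically equivalent to a finitely sorted Schreier
variety.
\end{enumerate}
Every monic species occurs in {\rm(4)}.
\end{thm}

\begin{proof}
The hypothesis means that $\V$ omits type $\mathbf{1}$
\cite[Theorem~9.6]{HM}. We use the fact that a locally finite, locally
solvable variety that omits type $\mathbf{1}$ has a Maltsev term
\cite[Theorems~7.11 and~7.12]{HM}.

[(1)$\Rightarrow$(2)] This is trivial.

[(2)$\Rightarrow$(3)] The variety is semihereditary. By Theorem~\ref{thmA}
it is locally solvable, so it has a Maltsev term. Lemma~\ref{nilpotent} now
shows that its finite members are nilpotent.

[(3)$\Rightarrow$(4)] Nilpotent algebras are solvable, so again $\V$ has a
Maltsev term. By Lemmas~\ref{twin} and~\ref{stable}, $\V$ is balanced and
stably semihereditary. The same is then true of $\V^c$, and
Lemma~\ref{isspecies} applies to it.

[(4)$\Rightarrow$(5)] This is Lemma~\ref{speciesSchreier}.

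[(5)$\Rightarrow$(1)] This follows from Lemma~\ref{converse}.

For the last assertion, take $\V$ to be the one-sorted form of the variety
of the species.
\end{proof}

\section{Closing Remarks}\label{closing}

The closest predecessor of these results is \cite{KMS}, which treats
one-sorted locally finite Schreier varieties. The related paper \cite{KKS}
treats varieties whose finitely generated members are all free. The vector
space case of \cite{KMS}, with a constant, corresponds to species of length
one.

Species of length two already give many new examples. Embeddings between
$\W_1$-free algebras split, so \emph{every} species of length two is monic.
For instance, take $K_1=K_2=\mathbb F_2$, $\Phi_1=0$, and
\[
\Phi_2(M)=\bigoplus_{n\in N}\textstyle\bigwedge^nM
\]
for a nonempty set $N\subseteq\{2,3,\ldots\}$. The algebras are pairs of
vector spaces with one alternating $n$-linear map $M_1^n\to M_2$ for each
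$n\in N$. The set $N$ can be recovered from the sizes of the sets
$\Hom(P_2,P_1+\cdots+P_1)$. So there are continuum many pairwise
inequivalent, nonabelian, locally finite hereditary varieties.
\bigskip

The variety of left modules over a ring is hereditary precisely when the
ring is left hereditary \cite[Chapter~I]{CE}. For a finite ring, the
functors in Lemma~\ref{isspecies} are additive. The lemma then returns the
classical triangular form of a basic hereditary ring, with fields on the
diagonal \cite{ENN}. The word ``species'' is borrowed from this linear
theory \cite{DR}.
\bigskip

Projective groups in varieties were studied by P.~Hall \cite{hall} and
P.~M.~Neumann \cite{neumann}. Finite projective algebras in varieties of
nonassociative algebras are studied by Bahturin and Olshanskii \cite{BO}.
For groups, Theorem~\ref{thmC} specializes as follows; we claim no novelty
for this case. The finite groups in a locally finite hereditary variety are
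nilpotent. Their Sylow subgroups are the sorts in Lemma~\ref{isspecies}, so
they are elementary abelian. Hence the variety is abelian of squarefree
exponent.

By contrast, Sylow's and Maschke's theorems show that every finite group in
the variety generated by $S_3$ is projective there. This variety is solvable
and semihereditary but not hereditary. So nilpotence cannot be weakened to
solvability in Theorem~\ref{thmC}(3).
\bigskip

Halmos proved that nontrivial countable Boolean algebras are projective
\cite{halmos}. Consequently $\omega_1$ cannot be replaced by $\omega$ in
Theorems~\ref{thmA} and~\ref{thmC}. It is classical that uncountable free
Boolean algebras have nonprojective subalgebras
\cite{engelking,koppelberg}. Those examples, and the use of finite supports
in their analysis, suggested Lemma~\ref{glue}. The lemma shows that they
have little to do with Boolean algebras or with local finiteness.

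\begin{prop}
No nontrivial variety with a semilattice term is $\omega_1$-hereditary. In
particular, no such variety is Schreier.
\end{prop}

\begin{proof}
Choose $a<a'$ in some member, and apply Lemma~\ref{glue} to the tuple
$(y,x\wedge y)$. Let $h_1$ and $h_2$ evaluate $(x,y_0,y_1)$ at $(a',a,a')$
and $(a,a,a')$, respectively. The glued map sends $(x\wedge y_1)\wedge y_2$
to $a'$ and $(x\wedge y_2)\wedge y_1$ to $a$. These two terms are equal, a
contradiction.
\end{proof}
\bigskip

Finally, the hypothesis of Theorem~\ref{thmC} cannot be omitted. Consider
the variety with a sort $Y$ containing a constant $0$, a sort $X$ containing
a constant $*$, and an operation $X\times Y\to X$ satisfying
\[
x\cdot0\approx x,\qquad *\cdot y\approx *,\qquad
((x\cdot y)\cdot y')\cdot y\approx(x\cdot y)\cdot y'.
\]
In a free algebra, the elements of $X$ other than $*$ have the form $xw$,
where $x$ is a generator and $w$ is a word without repetitions in the
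generators of sort $Y$. A generator $y$ acts by appending itself if it is
not already present. The variety is therefore locally finite.

Let $(Y',X')$ be a subalgebra of a free algebra. Call
$u\in X'\setminus\{*\}$ \emph{initial} if it is not of the form $v\cdot y$
with $v\in X'$, $y\in Y'$ and $v\neq u$. Every element of
$X'\setminus\{*\}$ is uniquely $uw$, where $u$ is initial and $w$ is a word
without repetitions in the letters of $Y'\setminus\{0\}$ that do not occur
in $u$. For each initial $u$, take a new variable $x_u$ and a word $w_u$
that lists the letters of $Y'$ occurring in $u$. The assignment
$uw\mapsto x_uw_uw$ embeds $(Y',X')$ as a retract of a free algebra. So this
variety, and its one-sorted form, are hereditary. They are not balanced,
because the idempotent map $x\mapsto x\cdot y$ is the identity for $y=0$ and
need not be surjective for other $y$.

Classifying such unbalanced examples is the part of the problem for locally
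finite varieties that remains open.

\end{document}
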